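\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Conv}[Thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A finite-dimensional approach to the contact Bott--Samelson theorem]{A finite-dimensional approach to the\\ contact Bott--Samelson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Albers--Frauenfelder obstruction to positive loops of contactomorphisms of unit cotangent bundles. Floer homology is replaced by the Morse inequality for one explicit function on a vector bundle over a space of broken geodesics.
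\end{abstract}
\maketitle

\section{Introduction}

In \cite{AF} Albers and Frauenfelder extend the Bott--Samelson theorem to contact geometry. The classical theorem, see \cite{Bo,Sa} and \cite[Chapter 7]{Be}, implies that the rational cohomology ring of a closed Riemannian manifold with periodic geodesic flow is generated by one element. Its proof uses Morse theory on the based loop space.

Let $B$ be a closed connected manifold and $\Sigma=S^*B$ its unit cotangent bundle with the standard cooriented contact structure. A periodic geodesic flow is an example of a \emph{positive} loop in $\Cont(\Sigma)$, see Definition \ref{def:loop}. In this article we give a new proof of the following result, which is \cite[Theorem 1.1]{AF}.

\begin{Thm}\label{thm:intro}
If $\pi_1(B)$ is finite and the ring $H^*(B;\Q)$ cannot be generated by one element, then $\Cont(S^*B)$ contains no positive loop.
\end{Thm}

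The proof in \cite{AF} constructs a Rabinowitz Floer homology for positive paths. It then uses the invariance of its growth rate, Merry's computation of this homology for geodesic flows, and Gromov's theorem comparing length and degree in the loop space. To our knowledge the later proofs also rest on Floer homology, see Remark \ref{rmk:history}.

We need none of these tools. We cut off the loop near the zero section of $T^*B$ and run it $T$ times, each time at a larger scale. The resulting map has exactly $mT$ chords between two generic fibers, where $m$ is independent of $T$. These chords are the critical points of an explicit function $\A$ on a finite-dimensional vector bundle. Positivity makes $\A$ tend to $-\infty$ in the fibers over slow broken geodesics. By the Thom isomorphism, paths of speed at most $cT$ therefore carry at most $mT$ independent homology classes of the path space. Under the hypotheses of the theorem, Pontryagin products give quadratically many. Besides Sard's theorem and the Thom isomorphism we quote only the Morse inequality (Theorem \ref{thm:morse}) and textbook rational homotopy theory (Theorem \ref{thm:rht}).

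The comparison of linear with quadratic growth is the strategy of \cite{AF}, and the devices we combine have precedents. Broken Hamiltonian trajectories go back to Chaperon \cite{Ch} and Laudenbach--Sikorav \cite{LS}. Viterbo \cite{Vi} and Kragh \cite{Kr} relate their Morse theory to Thom spaces over the free loop space. Uljarevi\'c \cite[Proposition 4.3]{Ul} bounds the growth of Floer homology by placing rescaled copies of a symplectomorphism in disjoint shells. Products are used to obtain growth in Alves--Meiwes \cite{AM}.

\section{Positive loops and their rescaled iterates}\label{sec:loops}

We embed $B$ into some $\R^d$ and use the induced metric to identify $T^*B$ with $TB\subset B\times\R^d$. Points are written as $z=(x,\xi)$, and we set $\pi(z):=x$ and $rz:=(x,r\xi)$. The Liouville form is $\lambda=\la\xi,dx\ra$, and $\alpha:=\lambda|_\Sigma$ is a contact form on $\Sigma=\{|\xi|=1\}$.

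Let $\Pi_x:\R^d\to T_xB$ be the orthogonal projection. By compactness there is $\rho>0$ such that for all $x,y,y'\in B$ with $|y-x|,|y'-x|<\rho$ we have
\begin{equation}\label{eq:rho}
|\Pi_x(y-y')|\geq\tfrac12|y-y'|\qquad\text{and}\qquad|\Pi_xv|\geq\tfrac12|v|\quad\forall v\in T_yB\;,
\end{equation}
and such that $x$ and $y$ are joined by a unique shortest geodesic, depending continuously on $(x,y)$.

\begin{Def}\label{def:loop}
A \emph{positive loop} is a smooth $1$-periodic family $\{\varphi_t\}_{t\in\R}$ in $\Cont(\Sigma)$ with $\varphi_0=\id$ and $\alpha\big(\frac{d}{dt}\varphi_t(z)\big)>0$ for all $t$ and $z$.
\end{Def}

The condition $\varphi_0=\id$ is no restriction, since we can pass to $\varphi_t\varphi_0^{-1}$.

\begin{Conv}
Up to the end of Section \ref{sec:count} we assume that $B$ is oriented and of positive dimension, and we fix a positive loop $\{\varphi_t\}$. Homology has rational coefficients.
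\end{Conv}

The complement of the zero section is the symplectization of $\Sigma$. There $\varphi_t$ lifts to a $1$-periodic Hamiltonian isotopy $\phi_t$ with $\phi_t(rz)=r\phi_t(z)$ for $r>0$ and $\phi_0=\id$. Its Hamiltonian $H_t=\lambda(X_{H_t})$ is positive and homogeneous of degree one. We fix $c>0$ with
\begin{equation}\label{eq:c}
H_t(x,\xi)\geq3c|\xi|\;.
\end{equation}

Let $\chi$ be a smooth function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and let $\kappa_t$ be the flow of $K_t:=\chi(|\xi|)H_t$ on $T^*B$. Along $\phi_t$ the norm $|\xi|$ changes by a bounded factor. So there is $R>2$ such that every trajectory of $H_t$ which meets $\{|\xi|\geq R\}$ stays in $\{|\xi|\geq2\}$, and is thus a trajectory of $K_t$. As $\phi_1=\id$, we obtain
\begin{equation}\label{eq:tau}
\tau:=\kappa_1\quad\text{is the identity outside the shell }\{1<|\xi|<R\}\;.
\end{equation}
We now divide $\tau$ into $k$ short steps and repeat these at the scales $R,R^2,\dots$

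\begin{Def}
Let $k\geq2$. For $0\leq j<k$ we set
\[
\psi_j:=\kappa_{(j+1)/k}\,\kappa_{j/k}^{-1}\;,\qquad
S_j(z):=\int_{j/k}^{(j+1)/k}\big(\lambda(X_{K_t})-K_t\big)\big(\kappa_t\kappa_{j/k}^{-1}(z)\big)\,dt\;,
\]
and for $i\geq1$ we set
\[
\psi_{ik+j}(z):=R^i\psi_j(R^{-i}z)\;,\qquad S_{ik+j}(z):=R^iS_j(R^{-i}z)\;.
\]
\end{Def}

By Cartan's formula and rescaling, for every $j\geq0$,
\begin{equation}\label{eq:exact}
\psi_j^*\lambda-\lambda=dS_j\;.
\end{equation}
Near the zero section $\psi_j=\id$ and $S_j=0$. Outside a compact set $\psi_j=\phi_{(j+1)/k}\,\phi_{j/k}^{-1}$ and $S_j=0$.

\begin{Lemma}\label{lem:step}
For large $k$ we have $\eps:=c/k<\rho/2$, and the following holds for every $j\geq0$, where we write $(y,\eta):=\psi_j(x,\xi)$.
\begin{enumerate}
\item[(i)] $|y-x|\leq\rho/2$. Hence by \eqref{eq:rho} there is a unique $p\in T_xB$ with $\Pi_yp=\eta$.
\item[(ii)] The map $(x,\xi)\mapsto(x,p)$ is a diffeomorphism of $T^*B$. Each of the numbers $|\xi|,|p|,|\eta|$ is at most four times any other.
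\item[(iii)] There is a constant $C_j$ with $\la p,y-x\ra-S_j(x,\xi)\geq2\eps|p|-C_j$ on $T^*B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Rescaling fixes $x,y$ and multiplies $\xi,\eta,p,S_j$ by the same factor, so we may assume $j<k$. On $\{|\xi|\leq R+1\}$ the maps $\psi_j$ are $C^1$-close to the identity when $k$ is large. On this set (i) holds and $\|\partial p/\partial\xi-\id\|\leq\frac12$. Both estimates extend to $T^*B$, because $\psi_j$ is homogeneous for $|\xi|\geq R$. Thus $\xi\mapsto p$ is a diffeomorphism of each fiber with $|p-\xi|\leq\frac12|\xi|$. Together with $\frac12|p|\leq|\eta|\leq|p|$ this proves (ii).

For $|\xi|\geq R$ we have $S_j=0$ and, uniformly,
\[
y-x=\tfrac1k\,\partial_\xi H_{j/k}(x,\xi)+O(k^{-2})\;,\qquad p=\xi+O(|\xi|/k)\;.
\]
Euler's identity $\la\xi,\partial_\xi H_t\ra=H_t$ and \eqref{eq:c} give, for large $k$,
\[
\la p,y-x\ra=\tfrac1kH_{j/k}(x,\xi)+O(|\xi|/k^2)\geq\tfrac{2c}{k}|p|\;.
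\]
The compact set $\{|\xi|\leq R\}$ is absorbed in the constant $C_j$.
\end{proof}

We fix such a $k$ and a point $q\in B$. For $T\in\N$ we set $\Psi_T:=\psi_{kT-1}\circ\dots\circ\psi_0$.

\begin{Lemma}\label{lem:count}
There are a point $q'\neq q$ and an integer $m\geq0$ such that, for every $T\in\N$, the point $q'$ is a regular value of $\pi\circ\Psi_T:T_q^*B\to B$ with exactly $mT$ preimages.
\end{Lemma}

\begin{proof}
By Sard's theorem $\pi\circ\tau:T_q^*B\to B$ has a regular value $q'\neq q$. By \eqref{eq:tau} its preimages lie in a bounded set, so their number $m$ is finite.

We have $\Psi_T=\tau_{T-1}\circ\dots\circ\tau_0$ with $\tau_i(z):=R^i\tau(R^{-i}z)$. The map $\tau_i$ is the identity outside the shell $\{R^i<|\xi|<R^{i+1}\}$ and hence preserves it. These $T$ shells are disjoint. So $\Psi_T$ equals $\tau_i$ on the $i$-th shell and is the identity elsewhere. Since $\pi\tau_i(z)=\pi\tau(R^{-i}z)$, each shell contains exactly $m$ preimages of $q'$, all of them regular.
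\end{proof}

\section{A discrete action functional and a variational approach to chords}

We fix $T\in\N$ and set $N:=kT$, $x_0:=q$, $x_N:=q'$. Consider the manifolds
\begin{align*}
X&:=\big\{x=(x_1,\dots,x_{N-1})\in B^{N-1}\;\big|\;|x_{j+1}-x_j|<\rho\text{ for }0\leq j<N\big\}\;,\\
E&:=\big\{(z_0,\dots,z_{N-1})\;\big|\;z_j=(x_j,\xi_j)\in T^*B,\ x\in X\big\}\;.
\end{align*}
We write $(y_j,\eta_j):=\psi_j(z_j)$ and let $p_j\in T_{x_j}B$ be the vector with $\Pi_{y_j}p_j=\eta_j$. By Lemma \ref{lem:step}(ii) we may use $x$ and $p=(p_0,\dots,p_{N-1})$ as coordinates on $E$. In these coordinates $E$ is the oriented vector bundle over $X$ with fiber $\bigoplus_jT_{x_j}B$.

\begin{Def}
The \emph{discrete action functional} is
\[
\A:E\to\R\;,\qquad\A:=\sum_{j=0}^{N-1}\Big(S_j(z_j)+\la p_j,x_{j+1}-y_j\ra\Big)\;.
\]
\end{Def}

The failure of $(z_j)$ to be an orbit is measured by
\[
u_j:=x_{j+1}-y_j\in\R^d\quad(0\leq j<N)\;,\qquad w_j:=\Pi_{x_j}p_{j-1}-\xi_j\in T_{x_j}B\quad(0<j<N)\;.
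\]
Indeed,
\begin{equation}\label{eq:jump}
\eta_{j-1}-\xi_j=w_j+(\Pi_{y_{j-1}}-\Pi_{x_j})\,p_{j-1}\;.
\end{equation}
By \eqref{eq:exact} we have $dS_j=\la\eta_j,dy_j\ra-\la\xi_j,dx_j\ra$. Moreover $\la p_j,dy_j\ra=\la\eta_j,dy_j\ra$, since $dy_j$ takes values in $T_{y_j}B$. So the terms with $dy_j$ cancel in $d\A$, and $dx_0=dx_N=0$ leaves
\begin{equation}\label{eq:dA}
d\A=\sum_{j=0}^{N-1}\la u_j,dp_j\ra+\sum_{j=1}^{N-1}\la w_j,dx_j\ra\;.
\end{equation}

\begin{Lemma}\label{lem:crit}
The function $\A$ has exactly $mT$ critical points, and they are non-degenerate.
\end{Lemma}

\begin{proof}
At a critical point, varying $p_j$ alone in \eqref{eq:dA} gives $\Pi_{x_j}u_j=0$. Hence $u_j=0$ by \eqref{eq:rho}, and then $w_j=0$. By \eqref{eq:jump} the critical point equations are therefore
\[
z_j=\psi_{j-1}(z_{j-1})\quad(0<j<N)\;,\qquad\pi\Psi_T(z_0)=q'\;.
\]
Every such orbit with $z_0\in T^*_qB$ lies in $E$ by Lemma \ref{lem:step}(i). Lemma \ref{lem:count} gives the number $mT$.

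Let a dot denote the derivative along a vector in the kernel of the Hessian at a critical point. As $u_j$ and $w_j$ vanish at this point, we have $\dot u_j\in T_{x_{j+1}}B$, $\dot w_j\in T_{x_j}B$ and
\[
\sum\la\dot u_j,dp_j\ra+\sum\la\dot w_j,dx_j\ra=0\;.
\]
As before $\dot u_j=0$ by \eqref{eq:rho}, and then $\dot w_j=0$. Differentiating \eqref{eq:jump} yields $\dot z_j=d\psi_{j-1}(\dot z_{j-1})$. Hence $\dot z_0$ is tangent to $T_q^*B$ and $d(\pi\Psi_T)\dot z_0=\dot y_{N-1}=\dot x_N=0$. Since $q'$ is a regular value of a map between manifolds of equal dimension, $\dot z_0=0$. So all $\dot z_j$ vanish.
\end{proof}

We choose a complete Riemannian metric on $X$. Together with the Euclidean norm in the fibers and the Levi-Civita connection of $B$ it defines a metric on $E$. This metric is complete, because the projection to $X$ and the function $|p|$ are $1$-Lipschitz.

\begin{Lemma}\label{lem:PS}
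Every sequence in $E$ along which $|\nabla\A|\to0$ has a convergent subsequence.
\end{Lemma}

\begin{proof}
We suppress the index of the sequence.

\smallskip\noindent\textbf{Step 1:} \emph{$x$ stays in a compact subset of $X$.}

The vertical part of $\nabla\A$ is $(\Pi_{x_j}u_j)_j$, so $u_j\to0$ by \eqref{eq:rho}. Lemma \ref{lem:step}(i) then gives $|x_{j+1}-x_j|\leq\rho/2+o(1)$.

\smallskip\noindent\textbf{Step 2:} \emph{$p$ is bounded.}

Otherwise we may assume $|p|\to\infty$. On horizontal vectors $|dp_j|\leq\mathrm{const}\cdot|p_j|\,|dx_j|$. Evaluating \eqref{eq:dA} on such vectors and using Step 1 we find
\[
|w_j|\leq\mathrm{const}\cdot\big(|\nabla\A|+|u_j|\,|p_j|\big)=o(|p|)\;.
\]
Thus $\eta_{j-1}-\xi_j=o(|p|)$ by \eqref{eq:jump}. Along a subsequence $x_j$, $\xi_j/|p|$ and $\eta_j/|p|$ converge to limits $\bar x_j$, $\bar\xi_j$ and $\bar\eta_j$, and $\bar\eta_{j-1}=\bar\xi_j$. By Lemma \ref{lem:step}(ii) some $\bar\xi_j$ is non-zero, and $\bar\xi_j\neq0$ is equivalent to $\bar\eta_j\neq0$. So all $\bar\xi_j$ are non-zero.

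In particular every $z_j$ tends to infinity, where $\psi_j$ is the homogeneous map $\phi_{(j+1)/k}\,\phi_{j/k}^{-1}$. In the limit this map sends $(\bar x_j,\bar\xi_j)$ to $(\bar x_{j+1},\bar\eta_j)$. Composing, we obtain $\pi\phi_T(q,\bar\xi_0)=q'$. This is impossible, as $\phi_T=\id$ and $q\neq q'$.
\end{proof}

\section{A homological count of chords}\label{sec:count}

We use the Morse inequality in the following form.

\begin{Thm}[\cite{Pa}]\label{thm:morse}
Let $f$ be a smooth function on a complete Riemannian manifold which satisfies the Palais--Smale condition and has only non-degenerate critical points. If $a<b$ are regular values, then $\dim H_*(\{f\leq b\},\{f\leq a\})$ is at most the number of critical points of $f$.
\end{Thm}

Let $\Ps$ be the space of continuous paths $[0,1]\to B$ from $q$ to $q'$. Let $\Ps^L\subset\Ps$ consist of the paths which are $L$-Lipschitz for the Riemannian distance.

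\begin{Prop}\label{prop:linear}
For every $T\in\N$ the map $H_*(\Ps^{cT})\to H_*(\Ps)$ has rank at most $mT$.
\end{Prop}

\begin{proof}
We set $Y:=\{x\in X\mid|x_{j+1}-x_j|\leq\eps\text{ for }0\leq j<N\}$.

\smallskip\noindent\textbf{Step 1:} \emph{The map $H_*(Y)\to H_*(X)$ has rank at most $mT$.}

On the zero section $E_0=\{p=0\}$ we have $\A=0$. On $E|_Y$, Lemma \ref{lem:step}(iii) gives
\[
\A=\sum_j\la p_j,x_{j+1}-x_j\ra-\sum_j\big(\la p_j,y_j-x_j\ra-S_j(z_j)\big)\leq C-\eps\sum_j|p_j|
\]
with $C:=C_0+\dots+C_{N-1}\geq0$. Choose regular values $a<0$ and $b>C$ of $\A$. For large $r$ we then have inclusions of pairs
\[
\big(E|_Y,\;E|_Y\cap\{|p|\geq r\}\big)\subset\big(\{\A\leq b\},\{\A\leq a\}\big)\subset\big(E,\;E\setminus E_0\big)\;.
\]
The Thom isomorphism identifies the map induced by the composite with $H_*(Y)\to H_*(X)$, up to a shift of degree. The homology of the middle pair has dimension at most $mT$ by Lemmas \ref{lem:crit} and \ref{lem:PS} and Theorem \ref{thm:morse}.

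\smallskip\noindent\textbf{Step 2:} \emph{Up to homotopy, the inclusion $\Ps^{cT}\to\Ps$ factors through $Y\subset X$.}

Since $cT/N=\eps$, sampling a path at the times $j/N$ defines a map $\Ps^{cT}\to Y$. Joining consecutive points by shortest geodesics defines a map $X\to\Ps$. At each time, a path in $\Ps^{cT}$ is at distance at most $2\eps<\rho$ from the resulting broken geodesic. Shortest geodesics between the two provide the homotopy.
\end{proof}

\section{Loop space homology and the obstruction to positive loops}

For a simply connected closed manifold $B$ with based loop space $\Omega B$ we need two standard facts.

\begin{Thm}[{\cite[Sections 12, 15 and 21]{FHT}}]\label{thm:rht}
\hfill
\begin{enumerate}
\item[(a)] \emph{(Sullivan)} There is a free graded commutative differential algebra $(\Lambda V,d)$ with $V^i\cong\mathrm{Hom}(\pi_i(B),\Q)$ for $i\geq2$, $V^i=0$ for $i<2$, and $dV\subset\Lambda^{\geq2}V$, whose cohomology ring is $H^*(B;\Q)$.
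\item[(b)] \emph{(Milnor--Moore)} The Pontryagin ring $H_*(\Omega B;\Q)$ is the universal enveloping algebra of the graded Lie algebra $\pi_*(\Omega B)\otimes\Q$. In particular, by the Poincar\'e--Birkhoff--Witt theorem, if $\sigma_1,\sigma_2\in\pi_*(\Omega B)\otimes\Q$ are linearly independent and of even degrees, then the products $\sigma_1^i\sigma_2^j$, $i,j\geq0$, are linearly independent.
\end{enumerate}
\end{Thm}

The next lemma is known from the work of Vigu\'e-Poirrier and Sullivan \cite{VS}. We include its proof.

\begin{Lemma}\label{lem:odd}
If $B$ is closed and simply connected and $\dim\pi_{\mathrm{odd}}(B)\otimes\Q\leq1$, then $H^*(B;\Q)$ is generated by one element.
\end{Lemma}

\begin{proof}
Let $P$ be the polynomial ring $\Lambda V^{\mathrm{even}}$, and recall that $H^*(B;\Q)$ is finite-dimensional. If $V^{\mathrm{odd}}=0$, then $d=0$, which forces $P=\Q$. Otherwise $V^{\mathrm{odd}}=\Q v$ and $\Lambda V=P\oplus Pv$. By parity $f:=dv\in P$ and $dP\subset Pv$, so $d(gv)=gf$ for all $g\in P$.

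Suppose $f\neq0$. Then $d$ is injective on $Pv$, and $d^2=0$ implies $dP=0$. The cohomology is $P/(f)$ with $f$ non-constant. It is finite-dimensional only if $P$ has a single variable.

Suppose $f=0$. Then all coboundaries lie in $Pv$. If $V^{\mathrm{even}}\neq0$, take a non-zero $w\in V^{\mathrm{even}}$ of least degree and write $dw=gv$. Then $\deg g<\deg w$, so $g$ is constant, and $g=0$ because $dw\in\Lambda^{\geq2}V$. Now all powers of $w$ are non-zero in cohomology, which is impossible. Hence the cohomology is $\Lambda v$.
\end{proof}

We restate Theorem \ref{thm:intro} and place it among related results before proving it.

\begin{Thm}\label{thm:main}
Let $B$ be a closed connected manifold such that $\pi_1(B)$ is finite and $H^*(B;\Q)$ cannot be generated by one element. Then $\Cont(S^*B)$ contains no positive loop.
\end{Thm}

\begin{Rmk}\label{rmk:history}
For infinite $\pi_1(B)$ and $\dim B\geq2$, positive loops are excluded by Chernov--Nemirovski \cite[Corollary 8.1]{CN}. Frauenfelder--Labrousse--Schlenk \cite{FLS} strengthen Theorem \ref{thm:main} to positive Legendrian loops of a fiber and to the integral cohomology of the universal cover, and Dahinden \cite{Da} adds a statement about the fundamental group. Both papers use Rabinowitz Floer homology, and we do not reprove these refinements. Lower bounds for numbers of Reeb chords in the spirit of Proposition \ref{prop:linear} were obtained with Floer homology by Macarini--Schlenk \cite{MS}.
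\end{Rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\{\varphi_t\}$ is a positive loop.

\smallskip\noindent\textbf{Step 1:} \emph{We may assume that $B$ is simply connected.}

The universal cover $\widetilde B$ is closed. The isotopy $\varphi_t$ lifts to a positive isotopy $\widetilde\varphi_t$ of $S^*\widetilde B$ with $\widetilde\varphi_0=\id$ and $\widetilde\varphi_{t+1}=\widetilde\varphi_t\widetilde\varphi_1$. The map $\widetilde\varphi_1$ is a deck transformation of a finite covering, so it has finite order $s$. Thus $\{\widetilde\varphi_{st}\}$ is a positive loop.

The ring $H^*(B;\Q)$ consists of the $\pi_1(B)$-invariant elements of $H^*(\widetilde B;\Q)$. If the latter ring were generated by one homogeneous element $w$, the finite group $\pi_1(B)$ would act on $\Q w$ by signs, and $H^*(B;\Q)$ would be generated by $w$ or by $w^2$. So $\widetilde B$ satisfies the hypotheses as well.

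\smallskip\noindent\textbf{Step 2:} \emph{Quadratic growth.}

Now $B$ is orientable, and we take $c,m,q,q'$ from Section \ref{sec:loops}. By Lemma \ref{lem:odd} there are linearly independent elements $\sigma_1,\sigma_2\in\pi_*(\Omega B)\otimes\Q$ of even degrees, where loops are based at $q$. Approximating by broken geodesics, we represent both by cycles of $cT_0$-Lipschitz loops for some $T_0\in\N$. Enlarging $T_0$, we also find a $cT_0$-Lipschitz path $\gamma$ from $q$ to $q'$. Appending $\gamma$ is a homotopy equivalence $\Omega B\to\Ps$.

Let $\ell\in\N$. By Theorem \ref{thm:rht}(b) the products $\sigma_1^i\sigma_2^j$ with $0\leq i,j\leq\ell$ give $(\ell+1)^2$ linearly independent classes in $H_*(\Ps)$. Each is represented by concatenations of at most $2\ell+1$ paths which are $cT_0$-Lipschitz. Giving the pieces equal time, we see that all these classes come from $\Ps^{cT}$ with $T=(2\ell+1)T_0$. Proposition \ref{prop:linear} yields
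\[
(\ell+1)^2\leq m\,T_0\,(2\ell+1)\qquad\forall\ell\in\N\;,
\]
which is false for large $\ell$.
\end{proof}

\end{document}
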